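\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\Sat}{\mathit{Sat}}
\newcommand{\Bc}{\mathcal{B}c}
\newcommand{\Cc}{\mathcal{C}c}
\newcommand{\Cmcc}{\mathcal{C}^m cc}
\newcommand{\Sc}{\mathcal{S}4_u c}
\newcommand{\Scc}{\mathcal{S}4_u cc}
\newcommand{\pos}[1]{\langle #1\rangle}

\title{The complexity of connectedness in Euclidean spatial logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of quantifier-free spatial logics with Boolean operations and connectedness predicates over $\R^n$, for every $n\ge2$. Over regular closed sets, satisfiability is $\Sigma^1_1$-complete, with or without contact and component counting; for $n\ge3$, even decidability was open. For the modal language of arbitrary sets, it is $\Sigma^1_1$-complete when $n\ge3$, but $\Sigma^1_2$-complete in the plane.
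\end{abstract}

\section{Introduction}

A basic task of qualitative spatial reasoning is to decide whether a description of some regions can be realized. The descriptions are usually quantifier-free formulas saying that regions overlap, touch, or come in one piece, and the intended space is usually Euclidean. The choice of space matters. Write $C(r,s)$ for `$r$ and $s$ have a common point' and $c(r)$ for `$r$ is connected', and consider, with indices modulo~6, the formula
\[
(r_0+\dots+r_5=\mathbf 1)\ \wedge\bigwedge_{k-l\ne0,\pm1}\neg C(r_k,r_l)\ \wedge\ \bigwedge_k\bigl(c(r_k)\wedge C(r_k,r_{k+1})\bigr).
\]
Six arcs of a circle satisfy it, but no six closed subsets of $\R^n$ do. Since $\R^n$ is simply connected, the first two conjuncts make the index $k$ the residue of an integer \emph{height}. A connected $r_k$ has just one height, and a trip round the cycle would raise that height by~6. So, in Euclidean space, formulas have access to unbounded counters, and connectedness can test them.

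Logics of this kind were studied systematically by Kontchakov, Pratt-Hartmann, Wolter and Zakharyaschev~\cite{KPWZ}. Their languages range from $\Bc$, which has only Boolean operations on regular closed sets and the predicate $c$, through $\Cc$, which adds $C$, to $\Scc$, which speaks of arbitrary sets, their closures and their numbers of components. Over the class of all topological spaces, satisfiability is \textsc{ExpTime}-complete, or \textsc{NExpTime}-complete if components can be counted. Over $\R$, it is in \textsc{PSpace}. In higher dimensions, they obtained \textsc{ExpTime} and \textsc{NExpTime} lower bounds, and no upper bounds. Kontchakov, Nenov, Pratt-Hartmann and Zakharyaschev~\cite{KNPZ} later proved that $\Bc$ and $\Cc$ are r.e.-hard over the regular closed sets of the plane, and over polyhedra in all dimensions $n\ge2$. They left open the decidability of $\Bc$, $\Cc$ and the variant $\Cc^\circ$ over the regular closed sets of $\R^n$ for $n\ge3$. To our knowledge, this question has remained open, and the exact complexity was not known for any $n\ge2$.

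We settle these problems. For every $n\ge2$, each of the languages of regular closed sets, from $\Bc$ upwards, has a $\Sigma^1_1$-complete satisfiability problem over $\R^n$. In particular, none of these logics is recursively axiomatizable. The same holds for the languages $\Sc$ and $\Scc$ of arbitrary sets when $n\ge3$, although the definition of satisfiability here quantifies over all sets of reals. The plane is different: there, $\Sc$ and $\Scc$ are $\Sigma^1_2$-complete. Thus, reasoning about arbitrary regions is strictly harder in two dimensions than in three.

Several of our devices are borrowed. Cyclically ordered regions, the use of a connected `sink' to force successors, and the simulation of $\neg C$ by connected supersets come from~\cite{KPWZ,KNPZ}. Our model constructions draw on Cousin's covering lemma~\cite{Cousin}, the lakes of Wada~\cite{Yoneyama}, Bernstein's transfinite construction of sets, and the Lewis--Walsh decomposition of the plane~\cite{LW}. The high descriptive complexity of connectedness itself is known from the work of Debs and Saint Raymond~\cite{DS}; our difficulty is to force complicated sets by a single formula.

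Section~\ref{sec:back} recalls the languages. Section~\ref{sec:til} represents models by labelled tilings. Section~\ref{sec:comp} proves the $\Sigma^1_1$ bounds, and Section~\ref{sec:plane} treats arbitrary subsets of the plane.

\section{Background: topological logics with connectedness}\label{sec:back}

We write $X^\circ$ and $X^-$ for the interior and closure of $X$. The empty set counts as connected. The regular closed subsets of $\R^n$, i.e.\ the closures of open sets, form a Boolean algebra $\RC(\R^n)$ in which $+$ is union. Formulas are always Boolean combinations of atomic formulas.

The language $\mathcal B$ has equations between Boolean terms, interpreted in $\RC(\R^n)$. The language $\mathcal C$ adds $C$, and $\mathcal C^m$ adds all the predicates $C^k(\tau_1,\dots,\tau_k)$, meaning $\tau_1\cap\dots\cap\tau_k\neq\emptyset$. The language $\mathcal S4_u$ has equations between terms built from set-theoretic Boolean operations and closure; its variables range over all subsets of $\R^n$. For each such $\mathcal L$, the language $\mathcal Lc$ adds $c$, and $\mathcal Lcc$ adds the predicates $c^{\le k}$, `has at most $k$ components'. The language $\Cc^\circ$ extends $\mathcal C$ with the predicate `has connected interior'. The satisfiability problems are denoted by $\Sat(\mathcal L,\RC(\R^n))$ and $\Sat(\mathcal L,\R^n)$. Since regular closed sets and their operations are definable in $\mathcal S4_u$, the first problem for $\Cmcc$ reduces to the second for $\Scc$, and likewise without counting~\cite{KPWZ}.

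For the analytical hierarchy, see~\cite{Mos}; hardness refers to computable many-one reductions. We code an open set by a set of rational balls whose union it is, and a closed set by a code for its complement. A Boolean combination of coded sets is the union of an effectively given sequence of compact sets. By compactness, its emptiness is an arithmetical property of the codes.

A set has at most $k$ components iff it is a union of $k$ connected sets. It has more iff it can be partitioned into $k+1$ non-empty relatively clopen sets. If the set is regular closed, the pieces can be taken regular closed in both cases. So, as in~\cite{KPWZ}, fresh variables and disjunctive normal form effectively reduce satisfiability to that of finitely many \emph{basic} formulas. For $\Scc$, these are conjunctions of literals $\tau=\mathbf0$, $\tau\ne\mathbf0$ and $c(\tau)$. For $\Cmcc$, they are conjunctions of literals $C^k(\tau_1,\dots,\tau_k)$, $\neg C^k(\tau_1,\dots,\tau_k)$ and $c(\tau)$; note that $\tau\neq\mathbf0$ is equivalent to $C(\tau,\tau)$.

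Fix a basic $\Scc$-formula $\psi$, with set of subterms $\Theta$. A \emph{type} is a set $t\subseteq\Theta$ that respects the Boolean operations, contains $\tau^-\in\Theta$ whenever it contains $\tau$, and omits $\tau$ whenever $\tau=\mathbf0$ is a conjunct of $\psi$. Write $s\preceq t$ if every term of the form $\tau^-$ in $t$ is also in $s$; this is a quasi-order. A set $N$ of types is a \emph{cone} if
\begin{itemize}
\item it has a $\preceq$-least element (any such element is called a \emph{root}), and
\item whenever $\tau^-\in s\in N$, there is $t\in N$ with $s\preceq t$ and $\tau\in t$.
\end{itemize}
Suppose each point of $\R^n$ is labelled with a type. Let $X_t$ be the set of points labelled $t$, and let $N(y)=\{t\mid y\in X_t^-\}$. The labelling is \emph{coherent} if each $N(y)$ is a cone, with the label of $y$ as a root.

\begin{lemma}\label{lem:types}
\textup{(i)} In a model of $\psi$, labelling each point with the set of terms in $\Theta$ that contain it is coherent.
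\textup{(ii)} Given a coherent labelling, the valuation $r\mapsto\bigcup_{t\ni r}X_t$ gives each $\tau\in\Theta$ the value $\bigcup_{t\ni\tau}X_t$.
\end{lemma}
\begin{proof}
(i) If $y\in X_t^-$ and $\tau^-\in t$, then $y\in\tau^-$. So the label of $y$ is least in $N(y)$. Now let $\tau^-\in s$. Each $x\in X_s$ lies in $X_t^-$ for some $t\ni\tau$, and then $s\preceq t$. Hence $X_s$, and so $X_s^-$, is included in the closed set $\bigcup\{X_t^-\mid s\preceq t,\ \tau\in t\}$.

(ii) By induction on terms. A point $y$ lies in the closure of $\bigcup_{t\ni\tau}X_t$ iff some $t\in N(y)$ contains $\tau$. As $N(y)$ is a cone, this holds iff its root contains $\tau^-$.
\end{proof}

\section{Cubical tilings}\label{sec:til}

A \emph{tiling} of $\R^n$ is a locally finite cover by closed dyadic cubes, of side at most~1, with disjoint interiors. Suppose each cube $Q$ is labelled with a finite set $N_Q$. The tiling is \emph{nested} if the labels of any two intersecting cubes are comparable under inclusion.

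\begin{lemma}\label{lem:cousin}
Let $(K_t)$ be a finite family of closed subsets of $\R^n$. There is a tiling that is nested for the labels $N_Q=\{t\mid K_t\cap Q\ne\emptyset\}$, and in which each $Q$ contains a point $x_Q$ with $N_Q=\{t\mid x_Q\in K_t\}$.
\end{lemma}
\begin{proof}
For each $x$, choose an open ball $B_x$ centred at $x$ that meets only those $K_t$ containing $x$. Call $Q$ good if it contains a point $x_Q$ such that the radius of $B_{x_Q}$ exceeds $2\operatorname{diam}Q$. Subdivide each unit cube repeatedly, stopping at good cubes. The process ends, since otherwise a descending sequence of bad cubes would shrink to a point $x$, and small cubes containing $x$ are good. If $Q'$ meets $Q$ and is no larger, then $Q\cup Q'\subseteq B_{x_Q}$. Both claims follow.
\end{proof}

We first consider regular closed sets in the plane. An \emph{atom} of a formula is a product containing each of its variables, complemented or not. Every term is a sum of atoms; a set of atoms \emph{meets} $\tau$ if it contains one of the summands of $\tau$.

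\begin{lemma}\label{lem:rc2}
A basic $\Cmcc$-formula is satisfiable over $\RC(\R^2)$ iff there is a nested tiling of $\R^2$, labelled with non-empty sets of atoms, such that:
\begin{itemize}
\item[(a)] for each conjunct $C^k(\tau_1,\dots,\tau_k)$, some label meets all the $\tau_i$, and for each conjunct $\neg C^k(\tau_1,\dots,\tau_k)$, no label does;
\item[(b)] for each conjunct $c(\tau)$, the squares whose labels meet $\tau$ have a connected intersection graph.
\end{itemize}
\end{lemma}
\begin{proof}
Given a model, apply Lemma~\ref{lem:cousin} to the atoms. Then $N_Q$ meets $\tau$ iff $Q\cap\tau\ne\emptyset$ iff $x_Q\in\tau$. This gives (a). It also gives (b), as the squares in question form a locally finite closed cover of $\tau$ and all intersect $\tau$.

Conversely, call the corners of the squares \emph{nodes}. Let $v,v'$ be consecutive nodes on the boundary of a square $Q$. Cut the segment from the midpoint of $vv'$ to the centre of $Q$ into $|N_Q|$ pieces, one for each $a\in N_Q$. Give to $a$ the two triangles spanned by its piece and $v$, $v'$, respectively. Doing this for all $Q,v,v'$ divides the plane among the atoms and so defines a valuation. The share of $a\in N_Q$ in $Q$ is connected and contains all the nodes on $Q$. Intersecting squares have a common node, so (b) yields the conjuncts $c(\tau)$. All atoms in $N_Q$ have a common point. On the other hand, the atoms containing a point $y$ all belong to the largest label of a square containing $y$. So (a) yields the other conjuncts.
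\end{proof}

In higher dimensions, we can handle arbitrary sets. Call two cubes \emph{adjacent} if their intersection has dimension $n-1$. For a tiling labelled with cones and a term $\sigma$, let $\Gamma_\sigma$ be the following undirected graph. Its vertices are the pairs $(Q,t)$ with $\sigma\in t\in N_Q$. Its edges join $(Q,s)$ to $(Q,t)$ if $s\preceq t$, and $(Q,t)$ to $(Q',t)$ if $Q$ and $Q'$ are adjacent.

\begin{lemma}\label{lem:wada}
Let $n\ge3$. A basic $\Scc$-formula $\psi$ is satisfiable over $\R^n$ iff there is a nested tiling of $\R^n$, labelled with cones, such that:
\begin{itemize}
\item[(a)] for each conjunct $\tau\ne\mathbf0$, some type in some label contains $\tau$;
\item[(b)] for each conjunct $c(\sigma)$, the graph $\Gamma_\sigma$ is connected.
\end{itemize}
\end{lemma}
\begin{proof}
Take a model, write $t(y)$ for the type of $y$, and apply Lemma~\ref{lem:cousin} to the sets $X_t^-$. The labels $N_Q=N(x_Q)$ are cones, and (a) is clear. The cubes containing a point $y$ are linked to each other by chains of adjacent cubes containing $y$, and their labels include $N(y)$. So, for $\sigma\in t\in N(y)$, the vertices $(Q,t)$ with $y\in Q$ lie in a single component $\kappa(y,t)$ of $\Gamma_\sigma$. If $y'$ is close to $y$, then $y$ and $y'$ share a cube and $t(y')\in N(y)$, whence $t(y)\preceq t(y')$. Therefore $\kappa(y,t(y))$ is locally constant for $y\in\sigma$, and so constant. Finally, any vertex $(Q,t)$ lies in $\kappa(x_Q,t)$, which equals $\kappa(y,t)$ for $y\in X_t$ close to $x_Q$. This proves (b).

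For the converse, take such a tiling, and fix a root $t_Q$ of each $N_Q$. By nestedness, the roots of intersecting cubes are comparable. We use standard facts about regular neighbourhoods~\cite{RS}.

\emph{Initial partition.} For each adjacent pair $Q,Q'$ and each $t\in N_Q\cap N_{Q'}$, choose a point in the relative interior of $Q\cap Q'$, called a \emph{$t$-gate}, all gates being distinct. Inside $Q$, choose distinct points $o_t$ for $t\in N_Q\setminus\{t_Q\}$. Join $o_s$ to $o_t$ whenever $s\ne t$ are comparable, and join $o_t$ to every $t$-gate on $\partial Q$. As $n\ge3$, we can use polygonal arcs that are disjoint except at their ends and meet $\partial Q$ only at gates. Take a thin regular neighbourhood of this graph in $Q$, and cut it across the middle of each arc $o_so_t$. Let $B_{Q,t}$ be the piece containing $o_t$, and let $B_{Q,t_Q}$ be the closure of the rest of $Q$. Then:
\begin{itemize}
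\item[(B1)] the $B_{Q,t}$ are regular closed polyhedra covering $Q$, with disjoint, non-empty, connected interiors;
\item[(B2)] for distinct $s\preceq t$ in $N_Q$, there is an interior point of $Q$ near which $B_{Q,s}$ and $B_{Q,t}$ are complementary half-spaces;
\item[(B3)] for each $y\in\R^n$, the set $\{t\mid y\in B_{Q,t}\text{ for some }Q\}$ has a least element.
\end{itemize}
For (B3), at an interior point of $Q$ the set contains $t_Q$ or consists of at most two comparable types. Near a $t$-gate between $Q$ and $Q'$, it is included in the chain $\{t_Q,t_{Q'},t\}$. At all other boundary points, it consists of the roots of the cubes containing $y$.

\emph{Digging.} We now modify the partition within each $Q$, dropping the subscript $Q$. We keep, for each $t$, a finite connected polygonal graph $E_t\subseteq B_t^\circ$, initially a point. Enumerate the pairs $(t,O)$ with $t\in N_Q$ and $O$ a rational open ball. At the stage for $(t,O)$, do nothing unless $O$ meets some $B_s$ with $s\preceq t$.

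Suppose it does, but $O$ misses $B_t$. The set $B_s^\circ\setminus E_s$ is connected, since $n\ge3$. So there is a polygonal arc that starts at a point given by (B2) and then runs in $B_s^\circ\setminus E_s$ to a point of $O$. Transfer a thin regular neighbourhood of this arc from $B_s$ to $B_t$. This `finger move' is the effect of a piecewise-linear homeomorphism of $Q$ that fixes all the graphs and a neighbourhood of $\partial Q$. It therefore preserves (B1)--(B3). Now $O$ meets $B_t$ in either case, and we extend $E_t$ within $B_t^\circ$ so that it meets $O$.

\emph{The limit.} Superscripts denote stages. Transfers only go upwards in $\preceq$, so the closed sets $\bigcup_{s\preceq t}B^k_{Q,s}$ decrease with $k$. Let $D_{Q,t}$ be their intersection, and let $E_{Q,t}=\bigcup_kE^k_{Q,t}$. By construction, $E_{Q,t}$ is a connected dense subset of $D_{Q,t}$.

Given $y$, choose $k$ so large that, for all $Q\ni y$ and $t\in N_Q$,
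\begin{equation}\label{eq:stable}
y\in D_{Q,t}\quad\text{iff}\quad y\in B^k_{Q,s}\text{ for some }s\preceq t,
\end{equation}
and $y\in E_{Q,t}$ implies $y\in E^k_{Q,t}$. By (B3), choose $(Q,t)$ with $y\in B^k_{Q,t}$ and $t$ least. Put $y$ in $X_{Q,t}$ and label it $t$. Then
\[
E_{Q,t}\subseteq X_{Q,t}\subseteq D_{Q,t}=E_{Q,t}^-,
\]
so $X_{Q,t}$ is non-empty and connected. By local finiteness, $X_t^-=\bigcup_QD_{Q,t}$. Hence, by~\eqref{eq:stable}, $N(y)$ is a union of upward closed subsets of cones, with the label of $y$ as a least element. The labelling is thus coherent, and Lemma~\ref{lem:types} provides a valuation satisfying the conjuncts $\tau=\mathbf0$ and $\tau\ne\mathbf0$.

The value of $\sigma$ is the union of the sets $X_{Q,t}$ over the vertices of $\Gamma_\sigma$. If $s\preceq t$, then $X_{Q,s}\subseteq D_{Q,t}=X_{Q,t}^-$. A $t$-gate between $Q$ and $Q'$ lies in the closures of both $X_{Q,t}$ and $X_{Q',t}$, and in one of these two sets. So the two sets at the ends of any edge have a connected union, and (b) gives $c(\sigma)$.
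\end{proof}

\section{Computational complexity}\label{sec:comp}

\begin{theorem}\label{thm:upper}
$\Sat(\Scc,\R^n)$ for $n\ge3$, and $\Sat(\Cmcc,\RC(\R^n))$ for $n\ge2$, are in $\Sigma^1_1$.
\end{theorem}
\begin{proof}
A labelled tiling can be coded by a set of natural numbers, and the conditions of Lemmas~\ref{lem:rc2} and~\ref{lem:wada} are arithmetical in the code. The case of $\RC(\R^n)$ with $n\ge3$ reduces to that of $\Scc$.
\end{proof}

We turn to the lower bound. Its main construction will be used again in Section~\ref{sec:plane}, so let $\Omega$ be either $\R^n$ or a simply connected open subset of $\R^2$. Write $\Z_6$ for the integers modulo~6.

\begin{lemma}\label{lem:lift}
Let $W_k$, $k\in\Z_6$, be closed subsets covering $\Omega$, with $W_k\cap W_l=\emptyset$ unless $k-l\in\{-1,0,1\}$. There is a continuous $\theta\colon\Omega\to\R$ with $\theta(W_k)\subseteq k+[-\frac12,\frac12]+6\Z$ for all $k$.
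\end{lemma}
\begin{proof}
By Urysohn's lemma, map $W_k$ to $[k-\frac12,k+\frac12]$, sending the disjoint closed sets $W_k\cap W_{k\pm1}$ to $k\pm\frac12$. These maps combine into a continuous map $\Omega\to\R/6\Z$, which lifts to $\R$.
\end{proof}

A \emph{machine} has finitely many states, an initial state $q_0$, and $d$ counters holding natural numbers, initially zero. Its instructions have the form $(q,o,q')$. The operation $o$ does nothing, increments a counter, decrements a counter (applicable only if it is positive), tests a counter (applicable only if it is zero), or \emph{guesses} a counter, giving it an arbitrary value. By doubling the states, we assume that each state has a \emph{parity}, 0 or 1, which every instruction changes.

Heights are integers, and we shall have no way of testing their sign. We therefore store counters as exponents, in the manner of Minsky~\cite{Minsky}. A \emph{code} is a pair $(q,z)$, where $q$ is a state and $z\in\Z^d$ has no entry divisible by~3. It represents the configuration in which counter $i$ holds the exponent of~2 in $z_i$. Its \emph{class} is $p=(q,z\bmod6)$. The class determines which instructions are applicable. Codes of class $p_0=(q_0,(1,\dots,1))$ represent the initial configuration.

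Write vectors in $\R^{2d}$ as $y=(y^0,y^1)$, with two \emph{blocks} of length $d$. If $q$ has parity $j$, let $\pos{q,z}$ be the vector with $y^j=z$ and $y^{1-j}=0$. Define $\pos p\in\Z_6^{2d}$ similarly. The \emph{forms} of an instruction $I=(q,o,q')$ are the linear functions
\[
\ell(y)=a\,y^j_i+b\,y^{1-j}_i,
\]
one for each counter $i$ not guessed by $I$. Here $(a,b)$ is $(2,1)$ if $I$ increments $i$, $(1,2)$ if it decrements $i$, and $(1,1)$ otherwise. Write $(q,z)\to_I(q',z')$ if $I$ is applicable and $\ell\pos{q,z}=\ell\pos{q',z'}$ for all its forms. Such a step represents a step of the machine. Conversely, every run is represented by such steps, with the $z_i$ powers of~2. A class $p'$ is an \emph{$I$-successor} of $p$ if its state is $q'$ and $\ell\pos p=\ell\pos{p'}$ in $\Z_6$ for all forms of $I$.

A \emph{system} is a finite set of constraints $a=\Omega$, $a\subseteq b$, $a\cap b=\emptyset$, $a\ne\emptyset$ and `$a$ is connected', where $a$ and $b$ are possibly empty unions of variables. A \emph{solution} assigns closed subsets of $\Omega$ to the variables. The system $\mathcal S(M)$ of a machine $M$ has variables $R_u$ for $u\in\Z_6^{2d}$, $A_p$ for each class $p$, $P_{p,I}$ for each $I$ applicable at $p$, and $S_0,S_1$. Put
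\[
Z_j=S_j\cup\bigcup\{A_p\mid p\text{ has parity }1-j\}.
\]
The constraints are as follows.
\begin{itemize}
\item[(S1)] $\bigcup_uR_u=\Omega$, and $R_u\cap R_v=\emptyset$ unless $u-v\in\{-1,0,1\}^{2d}$.
\item[(S2)] $A_p\subseteq R_{\pos p}$, $S_j\ne\emptyset$, $Z_j\subseteq\bigcup\{R_u\mid u^j=0\}$, and $Z_j$ is connected.
\item[(S3)] $A_p\subseteq P_{p,I}\subseteq\bigcup\{R_u\mid\ell(u)-\ell\pos p\in\{-1,0,1\}\text{ for all forms $\ell$ of }I\}$.
\item[(S4)] If $p$ has parity $j$, then $P_{p,I}\cup Z_j$ is connected, $P_{p,I}\cap S_j=\emptyset$, and $P_{p,I}\cap A_{p'}=\emptyset$ for each $p'$ of parity $1-j$ that is not an $I$-successor of $p$.
\end{itemize}

Consider any solution. Applying Lemma~\ref{lem:lift} to each coordinate gives a continuous $\theta\colon\Omega\to\R^{2d}$ such that, for $x\in R_u$, the vector $\theta(x)$ is within $\frac12$ of an integer vector congruent to $u$ (in the maximum norm). By (S2), block $j$ of $\theta$ stays within $\frac12$ of a single vector of $6\Z^d$ on $Z_j$. Translating each block, we make that vector~0. Say that $x$ \emph{carries} a code $(q,z)$ of class $p$ if $x\in A_p$ and $\theta(x)$ is within $\frac12$ of $\pos{q,z}$. If $p$ has parity $j$, then $A_p\subseteq R_{\pos p}\cap Z_{1-j}$. So every point of $A_p$ carries a code of class $p$.

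\begin{lemma}\label{lem:step}
Suppose $x$ carries a code $(q,z)$ of class $p$, the instruction $I$ is applicable, and $O\supseteq P_{p,I}$ is open in $\Omega$. Then some $x'$ in the same component of $O$ as $x$ carries a code $(q',z')$ with $(q,z)\to_I(q',z')$.
\end{lemma}
\begin{proof}
The coefficients of a form $\ell$ sum to at most~3. So, by (S3), $\ell\circ\theta$ maps $P_{p,I}$ into $\ell\pos{q,z}+[-\frac52,\frac52]+6\Z$, a union of disjoint closed intervals. Let $K$ be the set of points of $P_{p,I}$ that lie in the component of $x$ in $O$ and satisfy $|\ell\circ\theta-\ell\pos{q,z}|\le\frac52$ for all forms of $I$. Then $K$ is clopen in $P_{p,I}$ and contains $x$.

Let $j$ be the parity of $p$. The set $K$ meets $Z_j$, for otherwise it would be a proper, non-empty, clopen subset of $P_{p,I}\cup Z_j$. By (S4), it contains a point $x'\in A_{p'}$ for some $I$-successor $p'$. Let $x'$ carry $(q',z')$ of class $p'$. For each form, $\ell\pos{q',z'}-\ell\pos{q,z}$ is divisible by~6 and has absolute value at most $\frac52+\frac32$. So it is zero.
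\end{proof}

In the other direction, we obtain solutions by drawing runs. Let $(q_i,z_i)\to_{I_i}(q_{i+1},z_{i+1})$, $i\ge0$, be an infinite sequence of steps, let $x_0<x_1<\cdots$ be reals, and let $h$ be an integer. The \emph{drawing} of the sequence at height $h$ consists of
\begin{itemize}
\item the \emph{posts} $\{x_i\}\times[h-0.1,h+0.1]$;
\item the \emph{tracks} $[x_i,x_{i+1}]\times\{h\}$;
\item the \emph{base} $[x_0,\sup_ix_i)\times\{h-0.2\}$;
\item the \emph{legs} $\{x_i\}\times[h-0.2,h-0.1]$.
\end{itemize}
Define a continuous map $F$ from the drawing to $\R^{2d}$ by making it $\pos{q_i,z_i}$ on the $i$th post, zero on the base, and affine on each track and leg. Posts inherit the classes and parities of their codes. Let $A_p$ be the union of the posts of class $p$. Let $P_{p,I}$ consist of these posts and the tracks that leave them by instruction $I$. Let $S_j$ consist of the base and the legs of the posts of parity $1-j$. If the drawing is closed in $\Omega$, extend $F$ to $\Omega$ by Tietze's theorem, and put
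\begin{equation}\label{eq:R}
R_u=\{x\in\Omega\mid F(x)\text{ is within $\tfrac12$ of an integer vector congruent to }u\}.
\end{equation}
Then (S1) is immediate. The set $Z_j$ is connected and block $j$ of $F$ vanishes on it, which gives (S2). The forms of $I_i$ are constant on the $i$th track, and rounding $F$ changes them by at most $\frac32$. This gives (S3), provided each post has a track for every applicable instruction. Finally, (S4) holds because each track ends at a post of a successor class, and tracks avoid the base and the legs.

Two further lemmas bring us down to the language $\Bc$.

\begin{lemma}\label{lem:thick}
A solution of a system in $\R^2$ can be enlarged to a solution by regular closed sets, in which all sets required to be connected have connected interiors. Sets lying in the strip $|y|\le1$ remain in the strip $|y|\le2$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:cousin} to the values of the variables, and replace each set $a$ by the union $a^*$ of the squares that meet it. This operation is monotone and commutes with unions. If $a^*$ meets $b^*$, then by nestedness a single square $Q$ meets both $a$ and $b$, whence $x_Q\in a\cap b$. If $a$ is connected, then so is the union of $a$ with the interiors of its squares. This union lies in $(a^*)^\circ$ and is dense in $a^*$, so both of those sets are connected.
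\end{proof}

\begin{lemma}\label{lem:comb}
Let $a,b\subseteq\R^2$ be disjoint closed sets, with $b$ in the strip $|y|\le2$. There are regular closed sets $a_1,\dots,a_5$ covering $a$, and $b_1,b_2,b_3$ covering $b$, such that each pair $a_i,b_j$ is included in a pair of disjoint, non-empty, connected, regular closed sets.
\end{lemma}
\begin{proof}
Cut the strip $|y|\le3$ into a locally finite sequence of columns, numbered by $\Z$, and cut each column horizontally into finitely many rectangles of height at most $\frac12$. Do this so finely that no rectangle meeting $a$ intersects one meeting $b$. For $i=1,2,3$, let $a_i$ be the union of the rectangles that meet $a$ and lie in columns numbered $i$ modulo~3. Define $b_i$ likewise. Let $a_4,a_5$ be the half-planes $y\ge3$ and $y\le-3$; these are disjoint from the strip $|y|\le\frac52$, which includes every $b_j$.

Now let $i,j\le3$. Reflecting if necessary, assume $j\not\equiv i-1\pmod3$. Add to $a_i$ the line $y=4$. For each column $k\equiv i$, add a vertical segment from $y=-3$ to $y=4$ inside the right-hand third of column $k-1$, and join it horizontally to each rectangle of $a_i$ in column $k$. Symmetrically, add to $b_j$ the line $y=-4$ and, for $k\equiv j$, a segment from $y=-4$ to $y=3$ inside the left-hand third of column $k+1$, joined to the rectangles of $b_j$ in column $k$. The two resulting sets are closed, connected and disjoint. Apply Lemma~\ref{lem:thick} to them.
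\end{proof}

\begin{theorem}\label{thm:lower}
$\Sat(\Bc,\RC(\R^n))$ and $\Sat(\Cc^\circ,\RC(\R^n))$ are $\Sigma^1_1$-hard for all $n\ge2$.
\end{theorem}
\begin{proof}
It is $\Sigma^1_1$-hard to decide whether a primitive recursive tree of finite sequences of natural numbers has an infinite branch. Given a tree, let $M$ be a machine that stores a node $s$, initially empty, and repeats the following. It guesses $k$ and checks deterministically whether $sk$ is in the tree; if so, it replaces $s$ by $sk$, and otherwise it halts. At most one instruction is applicable in each configuration, and $M$ has an infinite run iff the tree has an infinite branch. (This use of unbounded guessing is well known; cf.~\cite{AP}.)

Add to $\mathcal S(M)$ the constraint $A_{p_0}\ne\emptyset$, and the constraints $A_p\subseteq\emptyset$ for all classes at which no instruction is applicable. If this system has a solution in $\R^n$, then repeated use of Lemma~\ref{lem:step} gives an infinite run.

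Conversely, draw an infinite run with $x_i=i$ and $h=0$, and extend $F$ so that it vanishes for $|y|\ge1$. We obtain a solution in $\R^2$. In every disjointness constraint, one of the two sets lies in the strip $|y|\le1$, as all the $P_{p,I}$ and all the $R_u$ with $u\ne0$ do. Apply Lemma~\ref{lem:thick}, and take products with $\R^{n-2}$. Over regular closed sets, a system is a $\Cc$-formula. We have shown that this formula is satisfiable iff $M$ has an infinite run, and that the same is true with $c^\circ$ in place of $c$.

Finally, replace each constraint $a\cap b=\emptyset$, where $b$ is the set lying in the strip, by the following $\Bc$-formula with fresh variables:
\[
\Bigl(a\le\sum_{i\le5}a_i\Bigr)\wedge\Bigl(b\le\sum_{j\le3}b_j\Bigr)\wedge\bigwedge_{i,j}\Bigl((a_i\le s_{ij})\wedge(b_j\le t_{ij})\wedge c(s_{ij})\wedge c(t_{ij})\wedge\neg c(s_{ij}+t_{ij})\Bigr).
\]
It implies $a\cap b=\emptyset$, because intersecting connected sets have a connected union. By Lemma~\ref{lem:comb}, it can be satisfied in our planar model, and hence in its product with $\R^{n-2}$.
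\end{proof}

\begin{corollary}\label{cor:main}
For $n\ge2$, satisfiability over $\RC(\R^n)$ is $\Sigma^1_1$-complete for each of $\Bc$, $\mathcal Bcc$, $\Cc$, $\mathcal Ccc$, $\mathcal C^mc$, $\Cmcc$ and $\Cc^\circ$. For $n\ge3$, the problems $\Sat(\Sc,\R^n)$ and $\Sat(\Scc,\R^n)$ are $\Sigma^1_1$-complete.
\end{corollary}
\begin{proof}
By Theorems~\ref{thm:upper} and~\ref{thm:lower}, only the upper bound for $\Cc^\circ$ remains. Code regular closed sets by their interiors. The Boolean operations, equality and contact are then arithmetical. So is connectedness of an open set, which says that any two of its rational balls are linked by a finite chain of such balls.
\end{proof}

\section{Arbitrary subsets of the Euclidean plane}\label{sec:plane}

The proof of Lemma~\ref{lem:wada} needs room for tubes to pass one another. In the plane we use the following result instead.

\begin{theorem}[\cite{LW,Moore}]\label{thm:LW}
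There is a continuous open surjection $\pi\colon\R^2\to\R^2$ all of whose fibres are pseudo-arcs.
\end{theorem}

Indeed, Lewis and Walsh construct a continuous decomposition of the plane into pseudo-arcs. Its quotient map is open, and the quotient is a plane by Moore's theorem. We need only one property of a pseudo-arc: being a non-degenerate indecomposable metric continuum, it is the union of uncountably many disjoint, dense, connected subsets, its \emph{composants}~\cite{Nadler}.

\begin{theorem}\label{thm:upper2}
$\Sat(\Scc,\R^2)$ is in $\Sigma^1_2$.
\end{theorem}
\begin{proof}
Let $\psi$ be basic. Given closed sets $K_t\subseteq\R^2$, one for each type, put
\[
N_y=\{t\mid y\in K_t\},\qquad Y_t=\{y\mid t\text{ is a root of }N_y\},\qquad Y_\tau=\bigcup_{t\ni\tau}Y_t.
\]
We claim that $\psi$ is satisfiable iff the $K_t$ can be chosen so that:
\begin{itemize}
\item[(a)] each $N_y$ is a cone, and each $Y_t$ is dense in $K_t$;
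\item[(b)] $Y_\tau\ne\emptyset$ for each conjunct $\tau\ne\mathbf0$;
\item[(c)] $Y_\sigma$ is connected for each conjunct $c(\sigma)$.
\end{itemize}
The $Y_t$ are Boolean combinations of the $K_t$. So (a) and (b) are arithmetical in codes for the $K_t$, while (c), which quantifies over pairs of open sets, is $\Pi^1_1$. The claim thus implies the theorem.

Given a model, take $K_t=X_t^-$. By Lemma~\ref{lem:types}, each $N_y$ is a cone and $X_t\subseteq Y_t\subseteq X_t^-$. In particular, $\sigma\subseteq Y_\sigma\subseteq\sigma^-$, and (a)--(c) follow.

Conversely, assume (a)--(c) and take $\pi$ from Theorem~\ref{thm:LW}. Consider the pairs $(F,t)$ with $F$ closed and $F\cap\pi^{-1}(Y_t)$ uncountable. There are at most continuum many, and each such intersection, being Borel, has the cardinality of the continuum. By transfinite recursion, choose distinct points, one from each of these intersections, and label the point chosen for $(F,t)$ with $t$. Label every other point $x$ with any root of $N_{\pi(x)}$. Thus $X_t\subseteq\pi^{-1}(Y_t)$, and
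\begin{equation}\label{eq:bern}
\text{if a closed set $F$ misses $X_t$, then $F\cap\pi^{-1}(Y_t)$ is countable.}
\end{equation}

Since $\pi$ is open, an open ball that meets $\pi^{-1}(K_t)$ meets a fibre over $Y_t$, and hence all its composants. By~\eqref{eq:bern}, the closure of the ball meets $X_t$. Therefore $X_t^-=\pi^{-1}(K_t)$, and the labelling is coherent. Lemma~\ref{lem:types} gives a valuation satisfying the conjuncts $\tau=\mathbf0$ and $\tau\ne\mathbf0$.

Suppose a conjunct $c(\sigma)$ fails. As the plane is a metric space, there are disjoint open sets $O_1,O_2$ that cover $\sigma$ and both meet it. Let $F$ be the complement of $O_1\cup O_2$. By~\eqref{eq:bern}, each fibre over $Y_\sigma$ has only countably many points in $F$, so it meets $O_1$ or $O_2$. It cannot meet both, for then each of its composants would meet both, and so would meet $F$. Hence the open sets $\pi(O_1)$ and $\pi(O_2)$ split $Y_\sigma$ into two disjoint non-empty parts, contrary to (c).
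\end{proof}

For the lower bound, we shall force an open set to contain a copy of a tree. An infinite branch will cut the complement of that set in two. We use Janiszewski's theorem~\cite{Kur}: if $A$ and $B$ are closed subsets of the 2-sphere with $A\cap B$ connected, and neither separates two given points, then $A\cup B$ does not separate them.

\begin{lemma}\label{lem:cross}
Let $G,H\subseteq\R^2$ be closed, with $G\cap H$ and $\R^2\setminus H$ connected. Suppose $\R^2\setminus(G\cup H)$ is the union of disjoint open sets $\Lambda$ and $\Pi$. Let $\rho\subseteq H$ be a closed, connected, unbounded set meeting $G$. Then every connected set that meets both $\Lambda$ and $\Pi$ meets $G\cup\rho$.
\end{lemma}
\begin{proof}
Suppose a connected set misses $G\cup\rho$ and contains $x\in\Lambda$ and $y\in\Pi$. Then neither $A=G\cup\rho\cup\{\infty\}$ nor $B=H\cup\{\infty\}$ separates $x$ from $y$, and $A\cap B=(G\cap H)\cup\rho\cup\{\infty\}$ is connected. But $A\cup B=G\cup H\cup\{\infty\}$ does separate them.
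\end{proof}

\begin{theorem}\label{thm:lower2}
$\Sat(\Sc,\R^2)$ is $\Sigma^1_2$-hard.
\end{theorem}
\begin{proof}
Let $\mathcal T$ be a primitive recursive tree of pairs $(\xi,s)$, where $\xi$ is a finite binary sequence and $s$ is a sequence of natural numbers of the same length. We assume that $\mathcal T$ contains the empty pair. For an infinite binary sequence $\alpha=\alpha(1)\alpha(2)\cdots$, let
\[
\mathcal T^\alpha=\{s\mid(\alpha(1)\cdots\alpha(|s|),s)\in\mathcal T\}.
\]
By the normal form theorem~\cite{Mos}, it is $\Sigma^1_2$-hard to decide whether some $\mathcal T^\alpha$ is well-founded. We construct an $\Sc$-formula $\Phi$ that is satisfiable just in this case.

\emph{The machine.} The machine $M$ stores a pair $(\xi,s)\in\mathcal T$, initially empty, and runs through $k=0,1,2,\dots$. For each $k$, it enters a \emph{fork} state, where two instructions are applicable. One continues the enumeration. The other, called an \emph{ascent}, guesses counter~1, which is used for nothing else. After an ascent, $M$ \emph{reads} the bit $b=0$ if this counter is zero, and $b=1$ otherwise. If $(\xi b,sk)\in\mathcal T$, it stores that pair and restarts the enumeration; if not, it idles for ever.

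We arrange that exactly one instruction is applicable except at forks, and that forks are at least three steps apart. Each state records the number of ascents so far modulo~6, called its \emph{floor}. The target states of ascents are entered in no other way. A class with such a state is a \emph{reading class}; it determines the bit read.

\emph{The formula.} Let $\Phi$ express the following conditions, where $k,l\in\Z_6$ and $b\in\{0,1\}$. Each is directly expressible in $\Sc$.
\begin{itemize}
\item[(P1)] $U$ is open, and both $U$ and $\R^2\setminus U$ are connected. The variables of $\mathcal S(M)$ denote relatively closed subsets of $U$ and satisfy $\mathcal S(M)$ with $\Omega=U$.
\item[(P2)] $G,H,\Lambda,\Pi$ are as in Lemma~\ref{lem:cross}, and $G\subseteq U$. The sets $\Lambda_0\subseteq\Lambda\setminus U$ and $\Pi_0\subseteq\Pi\setminus U$ are open and non-empty.
\item[(P3)] The sets $L_k$ cover $\R^2$, and $L_k^-\cap L_l^-=\emptyset$ unless $k-l\in\{-1,0,1\}$. Each $L_k$ is the union of disjoint open sets $L_{k,0}$ and $L_{k,1}$. Both $L_k\cup\Lambda_0$ and $(L_k\cap H^\circ)\cup L_{k+1}\cup(\R^2\setminus H)$ are connected.
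\item[(P4)] $V_{k,b}$ is an open subset of $L_{k,b}$ that misses $G$ and all $L_l$ with $l\ne k$. Both $V_{k,b}\cup\Lambda_0$ and $V_{k,b}\cup\Pi_0$ are connected.
\item[(P5)] $A_{p_0}\cap G\ne\emptyset$. If $p$ has floor $k$, then $A_p\subseteq H^\circ\cap L_k$ and $P_{p,I}\subseteq H^\circ\cap(L_k\cup L_{k+1})$. If, in addition, $p$ is a reading class with bit $b$, then $A_p\subseteq V_{k,b}$.
\end{itemize}

\emph{From a model to a well-founded tree.} We repeatedly use the following fact: if $O$ and $O'\ne\emptyset$ are open and $O\cup O'$ is connected, then every component of $O$ meets $O'$.

Apply Lemma~\ref{lem:lift} to the sets $L_k^-$ to obtain $\eta\colon\R^2\to\R$. Say that a point has \emph{level} $m\in\Z$ if it lies in $L_m$ (indices are read modulo~6) and $\eta$ is within $\frac12$ of $m$ there. All points in a component of $L_k$ have the same level congruent to $k$. A point of level $m$ that lies in $L_{m+1}$ also has level $m+1$. Choose $y_0\in A_{p_0}\cap G$, and translate $\eta$ so that $y_0$ has level~0.

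By (P3), every component of $L_k\cap H^\circ$ meets $L_{k+1}$. So there are paths $\rho_0,\rho_1,\dots$ in $H$, the first starting at $y_0$ and each of the others starting where its predecessor ends, with all points of $\rho_m$ of level $m$. As $\eta$ is continuous, their union $\rho$ is closed, connected and unbounded. For $m\ge1$, define $\alpha(m)$ by $\rho_m\subseteq L_{m,\alpha(m)}$.

The component of $L_m$ that includes $\rho_m$ meets $\Lambda_0$. So $\R^2\setminus U$ has points of every level $m\ge0$, and is therefore unbounded as well as connected. Hence $U$ is simply connected, and Lemma~\ref{lem:step} applies with $\Omega=U$.

Next, we show that
\begin{equation}\label{eq:bits}
\text{if $x\in V_{m,b}$ has level $m\ge1$, then $b=\alpha(m)$.}
\end{equation}
The component of $x$ in $V_{m,b}$ meets $\Lambda$ and $\Pi$, and misses $G$. By Lemma~\ref{lem:cross}, it meets some $\rho_{m'}$. By (P4), $m'\equiv m\pmod6$, and comparing the values of $\eta$ gives $m'=m$. So $\rho_m$ meets $L_{m,b}$, proving~\eqref{eq:bits}.

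Suppose $\mathcal T^\alpha$ has an infinite branch. Starting at $y_0$, apply Lemma~\ref{lem:step} repeatedly, with $O=U\cap H^\circ\cap(L_k\cup L_{k+1})$ when the current floor is $k$. At each fork, choose the instruction that follows the branch. Join successive points by paths in the corresponding sets $O$. On a path that starts at a point of level $m$, where $m\equiv k$, the function $\eta$ stays in $[m-\frac12,m+\frac32]$. Hence, by (P5) and induction, the points obtained after exactly $m$ ascents have level $m$. By~\eqref{eq:bits}, the bits read are $\alpha(1),\alpha(2),\dots$. All the tests of membership in $\mathcal T$ therefore succeed, and there are infinitely many ascents.

Thus $\eta$ tends to infinity along our paths. Their union $\rho'$ is a closed, connected, unbounded subset of $U\cap H$ that meets $G$. The connected set $\R^2\setminus U$ meets $\Lambda$ and $\Pi$ but misses $G\cup\rho'$, contrary to Lemma~\ref{lem:cross}. So $\mathcal T^\alpha$ is well-founded.

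\emph{From a well-founded tree to a model.} Suppose $\mathcal T^\alpha$ is well-founded. Then so is the tree $\mathcal T'$ consisting of the empty sequence $\varepsilon$ and all $sk$ with $s\in\mathcal T^\alpha$. Let $M$ guess $\alpha(m)$ at the $m$th ascent, and use codes whose entries are powers of~2. Each $s\in\mathcal T'$ determines an infinite sequence of steps without ascents. It begins with the initial code if $s=\varepsilon$, and otherwise just after the ascent leading to $s$. Its forks correspond to the children of $s$; there are either infinitely many or none.

We recursively choose an open interval $J_s$, and draw the sequence for $s$ at height $|s|$, using points $x_0<x_1<\cdots$ of $J_s$ that converge to $\sup J_s$. Start with $J_\varepsilon=(0,1)$. If the post at $x_i$ is the fork for a child $s'$, let $J_{s'}$ be a slightly enlarged copy of $[x_i,x_{i+2}]$. Choose these intervals so that their closures are disjoint and lie in $J_s$. Place the first post of $s'$ at $x_{i+1}$. With $h=|s|$, link the two drawings as follows.
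\begin{itemize}
\item Add a track for the ascent, running from $(x_i,h+0.1)$ up to $(x_i,h+1)$ and then right to $(x_{i+1},h+1)$. Along it, $F$ interpolates linearly between its values on the two posts.
\item Add two \emph{upper legs}, $\{x_{i+1}\}\times[h+0.1,h+0.8]$ and $\{x_{i+2}\}\times[h+0.1,h+0.8]$. They join two posts of $s$, of opposite parities, to the base of $s'$. Along each, $F$ decreases linearly to zero. Each counts as a leg of its post.
\end{itemize}
These additions meet each other and the drawings only at their ends. Put
\[
U=\bigcup_{s\in\mathcal T'}J_s\times\bigl(-\infty,|s|+\tfrac12\bigr).
\]
This is a connected open set including the whole picture. The open set $J_s\times(-\infty,|s|+\frac12)$ meets only the drawings of $s$ and its ancestors, and the links leaving them. Each of these drawings, with its links, is locally finite over its own interval. So the picture is locally finite and closed in $U$.

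Define $A_p$, $P_{p,I}$ and $S_j$ from all the posts, tracks, bases and legs as before, extend $F$ to $U$, and define $R_u$ by~\eqref{eq:R}. Every post now has a track for each applicable instruction. The set $Z_j$ is connected, because each base other than the first is linked by an upper leg to a post of parity $1-j$ in the parent drawing. The earlier verification of (S1)--(S4) therefore applies.

To see that $\R^2\setminus U$ is connected, we show by well-founded induction that $K_s=(J_s^-\times\R)\setminus U$ is connected. Suppose $x\in J_s^-$ lies in no child's interval. Then the part of $K_s$ over $x$ is a vertical ray or line containing $(x,|s|+\frac12)$. This settles the case where $s$ has no children. Otherwise, it shows that the part of $K_s$ over each closed gap before or between the children's intervals is connected. These parts, alternating with the sets $K_{s'}$ of the children, form a sequence of connected sets in which neighbours intersect. Their union is connected. What remains of $K_s$ is the ray or line over $\sup J_s$, and it contains a limit point of that union. So $K_s$ is connected. Adding the half-planes $x\le0$ and $x\ge1$ to $K_\varepsilon$ gives $\R^2\setminus U$, and (P1) holds.

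Finally, let $H=[-1,2]\times[-1,\infty)$, and let $G$ be the closed vertical ray going down from the centre of the first post of $\varepsilon$. Let $\Lambda$ and $\Pi$ be the left and right components of $\R^2\setminus(G\cup H)$, and let $\Lambda_0$ and $\Pi_0$ be the half-planes $x<-1$ and $x>2$. Put $\alpha(m)=0$ for $m\le0$, and
\begin{align*}
L_{k,b}&=\bigcup\{\R\times(m-0.6,m+0.6)\mid m\equiv k,\ \alpha(m)=b\},\\
V_{k,b}&=\bigcup\{\R\times(m-0.3,m+0.3)\mid m\equiv k,\ \alpha(m)=b,\ m\ge1\}.
\end{align*}
Each of these strips meets both $\Lambda_0$ and $\Pi_0$, and the wide strips for $m$ and $m+1$ overlap. The drawing of $s$ lies in the wide strip for $|s|$, and its posts, when $s\ne\varepsilon$, lie in the narrow one. Conditions (P2)--(P5) follow, and so $\Phi$ is satisfied.
\end{proof}

\begin{corollary}\label{cor:plane}
$\Sat(\Sc,\R^2)$ and $\Sat(\Scc,\R^2)$ are $\Sigma^1_2$-complete.
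\end{corollary}
\begin{proof}
By Theorems~\ref{thm:upper2} and~\ref{thm:lower2}.
\end{proof}

\section{Conclusion}

We have found the exact complexity, over every $\R^n$ with $n\ge2$, of all the languages of~\cite{KPWZ} that combine Boolean operations on regions with a connectedness predicate. Table~\ref{tab} collects the results. Without connectedness, the same languages are in \textsc{PSpace}~\cite{KPWZ}. With it, neither contact nor component counting makes any difference to the degree of unsolvability. The one further jump occurs in the plane, on passing from regular closed sets to arbitrary sets.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|c|}\hline
languages & regions & $n=2$ & $n\ge3$\\\hline\hline
$\Bc$, $\Cc$, $\mathcal C^mc$, $\Cc^\circ$ & $\RC(\R^n)$ & $\Sigma^1_1$ & $\Sigma^1_1$\\\hline
$\mathcal Bcc$, $\mathcal Ccc$, $\Cmcc$ & $\RC(\R^n)$ & $\Sigma^1_1$ & $\Sigma^1_1$\\\hline
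$\Sc$, $\Scc$ & all subsets of $\R^n$ & $\Sigma^1_2$ & $\Sigma^1_1$\\\hline
\end{tabular}
\caption{Each satisfiability problem is complete for the class shown (Corollaries~\ref{cor:main} and~\ref{cor:plane}).}\label{tab}
\end{table}

We leave two related questions open. The first is whether the sets of satisfiable formulas coincide for all $n\ge3$, as their degrees do. The second is the exact degree, over $\RC(\R^2)$, of the contact-free fragment of $\Cc^\circ$, which is r.e.-hard by~\cite{KNPZ} and in $\Sigma^1_1$.

\end{document}
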